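\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Sensitivity implies generic historic behavior]{A short proof that sensitivity implies \\ generic historic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A30, 37B02, 54E52.}
\keywords{Baire space; Historic behavior; Irregular set; Sensitivity}

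\begin{abstract}
Carvalho, Coelho, Salgado and Varandas showed that, if a Baire metric space is sensitive with respect to a bounded sequence of continuous observables, then the sequence diverges on a Baire generic set. We prove this theorem in a few lines, directly from the definitions and with no estimates. The argument does not use the metric, and it gives the optimal lower bound for the oscillation at a generic point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historic behavior}

Throughout this note, $Y$ is a Baire metric space and $C^b(Y,\mathbb R)$ is the space of bounded continuous functions on $Y$, with the supremum norm $\|\cdot\|_\infty$. A subset of $Y$ is \emph{Baire generic} if it contains a countable intersection of open dense sets. To a sequence $\Phi=(\varphi_n)_{n\in\mathbb N}$ in $C^b(Y,\mathbb R)$ we associate its \emph{irregular set}
$$\mathcal I(\Phi)=\big\{y\in Y\colon\, (\varphi_n(y))_{n\in\mathbb N}\ \text{does not converge}\big\}.$$
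The motivating example is the sequence of Birkhoff averages
\begin{equation}\label{eq:averages}
\varphi_n=\frac1n\,\sum_{j=0}^{n-1}\varphi\circ T^j
\end{equation}
of an observable $\varphi\in C^b(Y,\mathbb R)$ under a continuous map $T\colon Y\to Y$. In this case the irregular set is denoted by $\mathcal I(T,\varphi)$, and its points are said to have \emph{historic behavior}. Every invariant probability measure gives this set measure zero, by the ergodic theorem, and yet it is often Baire generic. Carvalho and Varandas traced many instances of this phenomenon to a single criterion.

\begin{theorem}\cite[Theorem A]{CV}\label{thm:CV}
Suppose that $Y$ is compact and that the upper limit of the averages \eqref{eq:averages} equals $\alpha$ on one dense subset of $Y$ and $\beta\neq\alpha$ on another. Then $\mathcal I(T,\varphi)$ is Baire generic.
\end{theorem}

Carvalho, Coelho, Salgado and Varandas \cite{CCSV} extended this criterion to Baire metric spaces under a weaker hypothesis, and applied it to geodesic flows, countable Markov shifts and semigroup actions. Our purpose is to give a simpler proof of their theorem.

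\subsection{Sensitivity and the irregular set}

For $y\in Y$, let $W_\Phi(y)\subset\mathbb R$ be the set of limits of the convergent subsequences of $(\varphi_n(y))_{n\in\mathbb N}$. The following notion is \cite[Definition 1]{CCSV}.

\begin{definition}\label{def:sensitive}
The space $Y$ is \emph{$\Phi$-sensitive}, with constant $\vep>0$, if it has dense subsets $A$ and $B$, not necessarily distinct, such that
\begin{equation}\label{eq:sensitive}
\sup_{r\,\in\,W_\Phi(a),\ s\,\in\,W_\Phi(b)}|r-s|>\vep\qquad\forall\,(a,b)\in A\times B.
\end{equation}
When $\Phi$ is given by \eqref{eq:averages}, the space is also called \emph{$(T,\varphi)$-sensitive}.
\end{definition}

The notation of \cite{CCSV} also allows one to read $W_\Phi(y)$ as the derived set of $\{\varphi_n(y)\colon n\in\mathbb N\}$. That set is contained in ours, so the next statement covers both readings. It contains Theorem~\ref{thm:CV}, whose hypothesis gives \eqref{eq:sensitive} with $\vep=|\alpha-\beta|/2$.

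\begin{maintheorem}\cite[Theorem A]{CCSV}\label{thm:main}
Let $Y$ be a Baire metric space and let $\Phi=(\varphi_n)_{n\in\mathbb N}$ be a sequence in $C^b(Y,\mathbb R)$ with $\limsup_{n\to+\infty}\|\varphi_n\|_\infty<+\infty$. If $Y$ is $\Phi$-sensitive, then $\mathcal I(\Phi)$ is Baire generic in $Y$. In particular, $\mathcal I(T,\varphi)$ is Baire generic whenever $T\colon Y\to Y$ is continuous, $\varphi\in C^b(Y,\mathbb R)$ and $Y$ is $(T,\varphi)$-sensitive.
\end{maintheorem}

The only earlier proof we know in this generality is the one in \cite[Section 3]{CCSV}, adapted from \cite{CV}. It fixes $0<\eta<\vep/3$ and shows that the sets
$$\big\{y\in Y\colon\, |\varphi_n(y)-\varphi_m(y)|\leqslant\eta\quad\forall\,m,n\geqslant N\big\}$$
have empty interior. The terms of the sequence are compared only with one another, so the values at $a\in A$ must then be linked to those at $b\in B$. This requires a local argument: one picks $a$ in the supposed interior, uses the continuity of $\varphi_N$ to pick $b$ near $a$, takes limits along two subsequences and adds three errors of size $\eta$.

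We dispense with the whole of this step by comparing the terms with a fixed interval of length $\vep$. Condition \eqref{eq:sensitive} holds for all pairs $(a,b)$, whether close or not. So the points whose sequence keeps leaving the interval include \emph{all of $A$ or all of $B$}, and their denseness needs no further proof.

The ingredients are classical, and the two approaches parallel the two textbook proofs of Baire's theorem on pointwise limits of continuous functions. One of these uses the Cauchy sets above \cite[Chapter 7]{Ox}, and the other uses sets of points whose sequence eventually stays in a given closed set \cite[Section 24]{Ke}. In dynamics, the closest earlier arguments are the remark in \cite[Section 5]{CV}, the proof of Theorem 2.1 by Hou, Lin and Tian \cite{HLT}, and the proof of \cite[Corollary C]{CCSV}; see also Winkler \cite{Win}. They intersect open dense sets of points whose averages visit a prescribed target at some late time. Sensitivity does not provide two separated targets of this kind (cf. Example~\ref{ex:levels}). Our contribution is the observation that the complements of the intervals of length $\vep$ can serve instead.

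\subsection{Oscillation at a generic point}

Write $\ell_\Phi=\liminf_{n\to+\infty}\varphi_n$ and $L_\Phi=\limsup_{n\to+\infty}\varphi_n$ and, for $\vep>0$, set
$$\mathcal I_\vep(\Phi)=\big\{y\in Y\colon\, L_\Phi(y)-\ell_\Phi(y)\geqslant\vep\big\}.$$
According to \cite[Remark 3.2]{CCSV}, sensitivity with constant $\vep$ makes $\mathcal I_\eta(\Phi)$ Baire generic for $\eta<\vep/3$. Our proof does not lose the factor $3$.

\begin{maincorollary}\label{cor:oscillation}
Let $Y$ be a Baire metric space, let $\Phi$ be a sequence in $C^b(Y,\mathbb R)$ with $\limsup_{n\to+\infty}\|\varphi_n\|_\infty<+\infty$, and let $\vep>0$.
\begin{itemize}
\item[$(i)$] If $Y$ is $\Phi$-sensitive with constant $\vep$, then $\mathcal I_\vep(\Phi)$ is Baire generic.
\smallskip
\item[$(ii)$] If $\mathcal I_\vep(\Phi)$ is dense, then $Y$ is $\Phi$-sensitive with every positive constant smaller than $\vep$.
\end{itemize}
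\end{maincorollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Corollary~\ref{cor:oscillation} in Section~\ref{sec:oscillation}. Neither proof relies on a result from the references. Section~\ref{sec:examples} contains two examples.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $A$, $B$ and $\vep$ be as in Definition~\ref{def:sensitive}. For $q\in\mathbb Q$ and $N\in\mathbb N$, the set
$$U_{q,N}=\big\{y\in Y\colon\, \varphi_n(y)\notin[q,\,q+\vep]\ \text{ for some } n\geqslant N\big\}$$
is open, since each $\varphi_n$ is continuous. It is dense, since it contains $A$ or $B$: if it missed both a point $a\in A$ and a point $b\in B$, then $W_\Phi(a)$ and $W_\Phi(b)$ would both lie in $[q,\,q+\vep]$, against \eqref{eq:sensitive}. If $\varphi_n(y)$ converges to $c$ and $q\in(c-\vep,\,c)$ is rational, then $y\notin U_{q,N}$ for large $N$. Hence
$$\mathcal I(\Phi)\,\supset\bigcap_{q\,\in\,\mathbb Q,\ N\,\in\,\mathbb N}U_{q,N},$$
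so $\mathcal I(\Phi)$ is Baire generic. The last assertion is the special case \eqref{eq:averages}, where each $\varphi_n$ is continuous and $\|\varphi_n\|_\infty\leqslant\|\varphi\|_\infty$. \hfill$\square$

\begin{remark}
The proof is valid for any sequence of continuous real functions on any topological space, with convergence meaning convergence in $\mathbb R$. The bound on the norms only rules out infinite limits, and the Baire property only ensures that generic sets are dense.
\end{remark}

\begin{remark}
Arbitrary unions of open sets are open, so the index $n$ may be replaced by a real parameter $t\to+\infty$, keeping $N\in\mathbb N$. Thus the same proof applies to the time averages of a continuous flow.
\end{remark}

\section{Proof of Corollary~\ref{cor:oscillation}}\label{sec:oscillation}

By the bound on the norms, $\ell_\Phi(y)$ and $L_\Phi(y)$ are finite and belong to $W_\Phi(y)$ for every $y\in Y$.

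\smallskip

\noindent $(i)$ If $y\notin\mathcal I_\vep(\Phi)$, there is a rational $q$ with $L_\Phi(y)-\vep<q<\ell_\Phi(y)$. Then $\varphi_n(y)\in[q,\,q+\vep]$ for all large $n$, that is, $y\notin U_{q,N}$ for some $N$. So $\mathcal I_\vep(\Phi)$ contains the intersection of the open dense sets $U_{q,N}$ of Section~\ref{sec:main}.

\smallskip

\noindent $(ii)$ Following the idea in the proof of \cite[Corollary D]{CCSV}, take $A=B=\mathcal I_\vep(\Phi)$. For $a$ and $b$ in this set,
$$\big(L_\Phi(a)-\ell_\Phi(b)\big)+\big(L_\Phi(b)-\ell_\Phi(a)\big)=\big(L_\Phi(a)-\ell_\Phi(a)\big)+\big(L_\Phi(b)-\ell_\Phi(b)\big)\geqslant2\vep.$$
One of the two summands on the left is therefore at least $\vep$, and so is the supremum in \eqref{eq:sensitive}. \hfill$\square$

\section{Examples}\label{sec:examples}

The first example, a special case of \cite[Example 1]{CCSV}, shows that the constant in item $(i)$ of Corollary~\ref{cor:oscillation} is optimal, even for Birkhoff averages.

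\begin{example}\label{ex:shift}
Let $T$ be the shift on $Y=\{0,1\}^{\mathbb N}$, let $\varphi(y)$ be the first coordinate of $y$, and let $\Phi$ be given by \eqref{eq:averages}. The averages tend to $0$ on the dense set of sequences that are eventually $0$, and to $1$ on the dense set of sequences that are eventually $1$. So $Y$ is $\Phi$-sensitive with every constant $\vep\in(0,1)$. On the other hand, all averages lie in $[0,1]$. Hence, given $\lambda>1$, the set $\mathcal I_{\lambda\vep}(\Phi)$ is empty whenever $1/\lambda<\vep<1$.
\end{example}

The second example shows that Theorem~\ref{thm:main} cannot be proved by finding two fixed levels between which a generic sequence oscillates.

\begin{example}\label{ex:levels}
Take $Y=[0,1]$ and $\varphi_n(y)=y+(-1)^n/10$. Then $W_\Phi(y)=\{y-1/10,\ y+1/10\}$, so $Y$ is $\Phi$-sensitive with $A=B=Y$ and any $\vep\in(0,1/5)$. However, the set $\{\ell_\Phi\leqslant\alpha\}$ is dense only if $\alpha\geqslant9/10$, while $\{L_\Phi\geqslant\beta\}$ is dense only if $\beta\leqslant1/10$. Thus there are no levels $\alpha<\beta$ for which both sets are dense.
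\end{example}

\end{document}
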